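# The quasi-Poisson/Dirac correspondence without exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bursztyn, Iglesias Ponte and Ševera identified the Hamiltonian quasi-Poisson spaces of a Manin pair $(E,A)$ with strong Dirac maps, provided that the Courant algebroid $E$ is exact. We extend their theorem to every Manin pair, and show that the target can always be taken to be an ordinary Poisson manifold. The key fact is that every Dirac structure $A$ acquires a Dirac complement after pullback to the total space of $A^*$. We also prove that every quasi-Poisson groupoid is Morita equivalent to a Poisson groupoid, with an equivalent category of Hamiltonian spaces. Lower bounds show that the dimensions in these constructions are essentially optimal.

## 1. Introduction

### 1.1 Previous results

Let $(E,A)$ be a Manin pair over $S$, that is, a Courant algebroid $E\to S$ with anchor $\rho$ and a Dirac structure $A\subset E$. Bursztyn, Iglesias Ponte and Ševera [BIS] attach to it a category $\mathcal M(E,A)$ of Hamiltonian spaces.

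A Lagrangian complement $B$ of $A$, with identification $j:A^*\to B$, makes $A$ a Lie quasi-bialgebroid with a 3-tensor $\chi$. It identifies $\mathcal M(E,A)$ with the category $\mathcal M_B(E,A)$ of *Hamiltonian quasi-Poisson spaces* [BIS, IX]. These consist of a map $J:X\to S$, an action $\rho_X$ of $A$, and a compatible bivector field with $\frac12[\Pi_X,\Pi_X]=\rho_X(\chi)$.

Write $\mathbb T_\phi S$ for $TS\oplus T^*S$ with the bracket twisted by a closed 3-form $\phi$. The main theorem of [BIS] is the following.

> **[BIS, Theorem 3.9].** If $E$ is *exact*, so that $(E,A)\cong(\mathbb T_\phi S,L)$, then $\mathcal M_B(E,A)$ is isomorphic to the category of strong Dirac maps into $(S,L,\phi)$.

The later extensions that I know keep exactness on the Dirac side.

* Li-Bland and Meinrenken [LM2] treat Hamiltonian groupoid actions for arbitrary Manin pairs. They obtain 2-forms when $E$ is exact, and Poisson structures when a Dirac complement of $A$ is given. Such complements need not exist; Ariel, Rubio and Zambon [ARZ] study the obstructions.
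* Meinrenken and Tawfik [MT] lift Hamiltonian spaces from one exact target to another. Xu [X] and Mayrand [M] prove Morita invariance for quasi-symplectic groupoids, which again correspond to exact $E$.
* Bonechi, Ciccoli, Laurent-Gengoux and Xu [BCLX] transfer quasi-Poisson structures along Morita equivalences, and Ye [Y] makes the transfer explicit. The transferred structure is again only quasi-Poisson.

When $S$ is a point, our constructions have precedents in the exact Courant algebroid over $D/G$ [BC], and in the dynamical Poisson groupoids attached to certain Lie quasi-bialgebras [EV, LX, PP].

### 1.2 New results

**Definition.** An *exact cover* of $E$ consists of a surjective submersion $p:Q\to S$, a closed 3-form $\phi$ on $Q$, a subbundle $D\subset\mathbb T_\phi Q$, and a surjective bundle map $r:D\to p^*E$. We require the graph of $r$ to be a Courant morphism, that is, a Dirac structure in $\overline{\mathbb T_\phi Q}\times E$ supported on the graph of $p$.

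For $J:X\to S$ put $\tilde X=X\times_SQ$, with projections $\pi:\tilde X\to X$ and $\tilde J:\tilde X\to Q$. Let $\mathcal L$ be a $\tilde J^*\phi$-twisted Dirac structure on $\tilde X$. For $(x,q)\in\tilde X$, $(u,\alpha)\in\mathbb T_xX$ and $(v,\beta)\in\mathbb T_qQ$, consider the condition
$$dJ(u)=dp(v)\quad\text{and}\quad\big((u,v),\ \pi^*\alpha+\tilde J^*\beta\big)\in\mathcal L. \tag{1}$$
Call $\mathcal L$ *basic* if, for $(v,\beta)\in D_q$, the validity of (1) depends on $(q,v,\beta)$ only through $r(v,\beta)\in E_{J(x)}$.

Put $L=r^{-1}(A)$. Let $\mathcal M^{\rm bas}(Q,L,\phi)$ be the category of triples $(X,J,\mathcal L)$ with $\mathcal L$ basic and $\tilde J:(\tilde X,\mathcal L)\to(Q,L)$ a strong Dirac map. Its morphisms are maps $f$ over $S$ for which $f\times\mathrm{id}_Q$ is forward Dirac.

**Theorem A.** *Let $(E,A)$ be any Manin pair and $B$ a Lagrangian complement of $A$.*

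1. *For every exact cover, $L$ is a Dirac structure, and there is an isomorphism of categories $\mathcal M_B(E,A)\cong\mathcal M^{\rm bas}(Q,L,\phi)$. It is given by*
$$\mathcal L=\Big\{\big((\rho_Xa+\Pi_X^\sharp\alpha,\,v),\ \pi^*\alpha+\tilde J^*\beta\big):\ (v,\beta)\in D,\ \ r(v,\beta)=a-j\rho_X^*\alpha\Big\},\tag{2}$$
*where $a\in A$ and $\alpha\in T^*X$.*

2. *$E$ has an exact cover with $Q=A^*$, $\phi=0$, and $L$ the graph of a Poisson structure. For this cover, Hamiltonian quasi-Poisson structures on $J:X\to S$ correspond to basic Poisson structures on $\tilde X=J^*A^*$ for which $\tilde J$ is a Poisson map. The inverse correspondence is restriction to the zero section:*
$$\Pi_X(df,dg)=\{\pi^*f,\pi^*g\}|_X,\qquad \rho_X(a)f=\{\pi^*f,\ell_a\}|_X.\tag{3}$$
*Here $\ell_a$ is the fibrewise linear function defined by $a\in\Gamma(A)$.*

If $E$ is exact, a splitting gives an exact cover with $Q=S$ and $r$ an isomorphism. Every $\mathcal L$ is then basic, and part 1 is [BIS, Theorem 3.9]. Part 2 needs no regularity of the anchor and no integrability assumption.

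The next theorem describes the same category without the basic condition. The pullbacks $p^!E$ and $p^!A$ are recalled in §2. For $Q=A^*$, each $\xi\in\Gamma(A^*)$ defines a fibrewise constant vertical vector field $\xi^v$, which is a section of $p^!A$. Call an action of $p^!A$ *vertically complete* if every $\xi^v$ acts by a complete vector field.

**Theorem B.** *Let $(E,A)$ be any Manin pair and $p:A^*\to S$ the projection.*

1. *$p^!A$ has a Dirac complement $R$ in $p^!E$. Thus $(p^!A,R)$ is a Lie bialgebroid.*
2. *The functor $X\mapsto\tilde X$, with the Poisson structure of Theorem A(2), is an equivalence from $\mathcal M_B(E,A)$ to the category of all vertically complete Poisson actions of this Lie bialgebroid.*

**Theorem C.** *Let $G\rightrightarrows S$ be any quasi-Poisson groupoid, with Lie algebroid $A$. The pullback groupoid $A^*\times_SG\times_SA^*$ has a Poisson groupoid structure that is Morita equivalent to $G$ in the sense of [BCLX]. Its category of Poisson actions is equivalent to the category of Hamiltonian $G$-spaces.*

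No connectivity assumption is made on $G$. In the language of [BCLX], every $(+1)$-shifted Poisson differentiable stack is therefore presented by a Poisson groupoid.

**Theorem D.**

1. *Every exact cover satisfies $\dim Q\ge\operatorname{rk}A+\dim S-\operatorname{rk}\rho_s$ for all $s\in S$. So Theorem A(2) has the least possible dimension whenever $\rho$ vanishes at some point.*
2. *For a Manin pair $(\mathfrak d,\mathfrak g)$ over a point, the least dimension of a nonempty $Q$ over which $p^!\mathfrak g$ has a Dirac complement is $\min_{\mathfrak l}\dim(\mathfrak l\cap\mathfrak g)$. The minimum is over Lagrangian subalgebras $\mathfrak l\subset\mathfrak d$.*
3. *For every $n\geq 1$ there is such a pair with $\dim\mathfrak g=n$ for which this number exceeds $n-\sqrt{6n}$. So the fibre dimension $\operatorname{rk}A$ in Theorem B(1) is asymptotically optimal.*

We construct $R$ by displacing $p^!A$ along a flow of Courant automorphisms. This is inspired by the spray constructions of symplectic realizations and dual pairs in [CM, FM]. The resulting structures depend on choices, and no uniqueness is claimed.

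## 2. Conventions and quoted facts

We use the Dorfman bracket, with $[\![e,e']\!]+[\![e',e]\!]=\rho^*d\langle e,e'\rangle$. Then $\rho\rho^*=0$ and
$$[\![fe,e']\!]=f[\![e,e']\!]-(\rho(e')f)\,e+\langle e,e'\rangle\rho^*df.\tag{4}$$
We write $\Pi^\sharp\alpha=\Pi(\alpha,\cdot)$.

Let $K$ be a Lagrangian subbundle of a Courant algebroid along a submanifold $Z$, with $\rho(K)\subset TZ$. For sections $k_i$ restricting to $K$, the expression
$$\Upsilon_K(k_1,k_2,k_3)=\langle[\![k_1,k_2]\!],k_3\rangle|_Z$$
is a tensor on $K$. It vanishes exactly when $K$ is a *Dirac structure supported on $Z$*.

**Hamiltonian spaces.** A *Dirac structure over* $J:X\to S$ is a Dirac structure $K$ in $\mathbb TX\times E$ supported on the graph of $J$. The support condition and its orthogonal say that
$$((u,\alpha),e)\in K\ \Rightarrow\ dJ(u)=\rho(e),\qquad ((0,-J^*\gamma),\rho^*\gamma)\in K\quad(\gamma\in T^*S).\tag{5}$$
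The triple $(X,J,K)$ is a *Hamiltonian space* if it satisfies:

**(H)** For all $x\in X$ and $a\in A_{J(x)}$ there is a unique $u=\rho_X(a)\in T_xX$ with $((u,0),a)\in K$.

This is equivalent to the conditions of [BIS, Proposition 2.10]: if (H) holds and $((u,0),e)\in K$, isotropy gives $e\in A^\perp=A$.

A morphism in $\mathcal M(E,A)$ is a map $f$ over $S$ such that $K'_{f(x)}$ equals the forward image
$$f_!K_x=\{((df\,u,\alpha'),e):((u,f^*\alpha'),e)\in K_x\}.$$
Morphisms intertwine the actions of $A$.

A map $\Psi:(Y,\mathcal L)\to(Q,L,\phi)$ is *strong Dirac* if $\mathcal L$ is $\Psi^*\phi$-twisted and, for each $y$ and each $(v,\beta)\in L_{\Psi(y)}$, there is a unique $w\in T_yY$ with $d\Psi(w)=v$ and $(w,\Psi^*\beta)\in\mathcal L$. Strong Dirac maps into a Poisson manifold are exactly Poisson maps [BC].

We use three published facts.

**(F1)** [BIS, Lemma 3.4 and Proposition 3.5]. There is an isomorphism $\mathcal M(E,A)\cong\mathcal M_B(E,A)$, given by
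$$\operatorname{graph}\Pi_X=K\circ B:=\{z:(z,b)\in K\text{ for some }b\in B\}.$$
Its inverse is $K=\{((\rho_Xa+\Pi_X^\sharp\alpha,\alpha),\,a-j\rho_X^*\alpha)\}$. If $B$ is Dirac, then $\chi=0$, and the objects of $\mathcal M_B(E,A)$ are the *Poisson actions* of the Lie bialgebroid $(A,B)$.

**(F2)** [BIS, Proposition 2.8]. For an embedding $\iota:Z\to M$, forward image is a bijection from Dirac structures in $\mathbb T_{\iota^*\phi}Z$ to Dirac structures in $\mathbb T_\phi M$ supported on $Z$.

**(F3)** [LM1, §2]. For a submersion $p:Q\to S$, put
$$C=\{((v,\mu),e)\in\mathbb TQ\oplus p^*E:\ dp(v)=\rho(e)\}.$$
Then $p^!E=C/C^\perp$ is a Courant algebroid over $Q$. Its bracket is computed by extending sections from the graph of $p$ to $Q\times S$. In particular, the preimage $\hat R\subset C$ of a Dirac structure $R\subset p^!E$ is a Dirac structure over $p$.

The classes $[(v,0),a]$ with $a\in A$ form a Dirac structure $p^!A$. It is the pullback Lie algebroid $TQ\times_{TS}A$. If $Q=S\times V$, then $(p^!E,p^!A)\cong(E\times\mathbb TV,A\times TV)$ via
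$$\big[\big((\rho e,w),(\gamma,\nu)\big),e\big]\longmapsto(e+\rho^*\gamma,\ w,\ \nu).\tag{6}$$

## 3. Proof of Theorem A(1)

Since the graph of $r$ is Lagrangian, $r$ preserves pairings and $\ker r=D^\perp$. So $D$ is coisotropic, and $r$ identifies $D/D^\perp$ with $p^*E$. The support condition gives $\rho(r(v,\beta))=dp(v)$.

Call $w\in\Gamma(D)$ a *lift* of $e\in\Gamma(E)$ if $r(w)=e\circ p$. Since the graph of $r$ is Dirac, a bracket of lifts is a lift of the bracket. The Lagrangian subbundle $L=r^{-1}(A)$ is spanned by lifts of sections of $A$. Hence $\Upsilon_L=r^*\Upsilon_A=0$, and $L$ is Dirac.

The same remarks apply to $\mathbf r=\mathrm{id}\times r$, which is an exact cover of $\mathbb TX\times E$ defined on $\mathbb TX\times D$.

*Descent.* By (F2), $\mathcal L$ is equivalent to a Dirac structure $\hat{\mathcal L}$ in $\mathbb TX\times\mathbb T_\phi Q$ supported on $\tilde X\subset X\times Q$. Explicitly, $\hat{\mathcal L}$ consists of the pairs $((u,\alpha),(v,\beta))$ satisfying (1).

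By linear reduction, $\mathbf r^{-1}$ is a bijection from Lagrangian subspaces of $\mathbb T_xX\oplus E_{J(x)}$ to Lagrangian subspaces of $\mathbb T_xX\oplus\mathbb T_qQ$ containing $0\oplus D_q^\perp$. If $\mathcal L$ is basic, then $\hat{\mathcal L}$ contains $0\oplus\ker r$, and its reduction is independent of $q$. Thus $\mathcal L$ is basic if and only if
$$\hat{\mathcal L}=\mathbf r^{-1}(K)$$
for a family of Lagrangian subspaces $K_x$, necessarily unique.

For any such family, $K$ is smooth if and only if $\mathbf r^{-1}(K)$ is, because $\pi$ has local sections. The anchor of $K$ is tangent to the graph of $J$ if and only if the anchor of $\mathbf r^{-1}(K)$ is tangent to $\tilde X$, because $\rho(r(v,\beta))=dp(v)$.

Assume these conditions hold. Take local sections of $\mathbb TX\times E$ that restrict to $K$. Their lifts restrict to sections of $\mathbf r^{-1}(K)$ and span it. Therefore $\Upsilon_{\mathbf r^{-1}(K)}=\mathbf r^*\Upsilon_K$, and one tensor vanishes if and only if the other does. We obtain a bijection from Dirac structures $K$ over $J$ to basic Dirac structures on $\tilde X$:
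$$\mathcal L_K=\big\{\big((u,v),\pi^*\alpha+\tilde J^*\beta\big):\ (v,\beta)\in D,\ \ ((u,\alpha),r(v,\beta))\in K\big\}.\tag{7}$$

*The strong Dirac condition.* Let $(v,\beta)\in L_q$. A vector $u\in T_xX$ satisfies $((u,0),(v,\beta))\in\hat{\mathcal L}$ if and only if $((u,0),r(v,\beta))\in K$. Since $r(L_q)=A_{p(q)}$ and $p$ is onto, $\tilde J$ is strong Dirac if and only if (H) holds.

*Morphisms.* Let $f:X\to X'$ be a map over $S$. Forward images of Lagrangian subspaces are functorial, and forward image under an injective map is injective. So $\tilde X\to\tilde X'$ is forward Dirac if and only if $(f\times\mathrm{id})_!\hat{\mathcal L}=\hat{\mathcal L}'$ at every point. Since $(f\times\mathrm{id})_!\,\mathbf r^{-1}(K)=\mathbf r^{-1}(f_!K)$, this is equivalent to $f_!K=K'$.

Hence $\mathcal M(E,A)\cong\mathcal M^{\rm bas}(Q,L,\phi)$. Combining (7) with (F1) gives (2). ∎

## 4. Construction of the complement and the cover

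**Lemma 1.** *Let $\Lambda$ be a Dirac structure in a Courant algebroid $F$, and let $\sigma\in\Gamma(F)$ vanish on a submanifold $Z$. For $z\in Z$, the formula $N_ze=[\![\sigma,e]\!](z)$ defines an endomorphism of $F_z$. There is a Dirac structure $R$ on a neighbourhood of $Z$ with*
$$R_z=\exp(N_z)\Lambda_z\qquad(z\in Z).$$
*If locally $\sigma=\sum_iy_ib^i$, with functions $y_i$ vanishing at $z$, then*
$$N_ze=\sum_i\big(\langle b^i,e\rangle\,\rho^*dy_i-\langle\rho^*dy_i,e\rangle\,b^i\big).\tag{8}$$

*Proof.* The map $N_z$ is well defined because $\rho(\sigma)$ vanishes at $z$. Formula (8) follows from (4).

By the Courant axioms, $[\![\sigma,\cdot]\!]$ is a derivation of the bracket, the pairing and the anchor. It generates a local flow $\Phi_\tau$ of Courant automorphisms with $\frac d{d\tau}\Phi_\tau^*e=\Phi_\tau^*[\![\sigma,e]\!]$. This flow is fibrewise linear, so it exists wherever the flow of $\rho(\sigma)$ does.

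The points of $Z$ are fixed, so $\Phi_1$ is defined over an open neighbourhood of $Z$. Put $R=\Phi_1^*\Lambda$. On $F_z$ the differential equation gives $\Phi_\tau^*=\exp(\tau N_z)$. ∎

**Proposition 2.** *Let $A\to S$ be a Lie algebroid and $p:A^*\to S$ the projection. Let $(F,\tilde A)$ be any Manin pair over the manifold $A^*$ with $\tilde A=p^!A$ as a Lie algebroid. Then $\tilde A$ has a Dirac complement near the zero section $S$.*

*Proof.* Let $I\subset F|_S$ be the image under $\rho^*$ of the conormal bundle of $S$. The anchor of $\tilde A$ is transverse to $S$, so the conormal bundle injects into $F/\tilde A=\tilde A^*$. Hence $I$ is a subbundle with $I\cap\tilde A=0$. It is isotropic because $\rho\rho^*=0$.

We first choose a Lagrangian complement $B'$ of $\tilde A$ with $I\subset B'|_S$. Along $S$ we have $I^\perp+\tilde A=F$. So there is a splitting $j_0:\tilde A^*|_S\to F|_S$ with $I\subset\operatorname{im}j_0\subset I^\perp$. Let $j_0^*:F|_S\to\tilde A|_S$ be its transpose. The splitting $j_0-\frac12j_0^*j_0$ is isotropic, and its image contains $I$ because $j_0^*I=0$. Lagrangian complements are the sections of an affine bundle, so this one extends off $S$.

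Identify $B'$ with $\tilde A^*$, and let $\sigma\in\Gamma(B')$ be the Liouville form:
$$\langle\sigma(\xi),(v,a)\rangle=\xi(a),\qquad \xi\in A^*,\quad(v,a)\in\tilde A_\xi.$$
It vanishes on $S$. Take a local frame $\xi^1,\dots,\xi^n$ of $A^*$, with fibre coordinates $y_i$. Then $\sigma=\sum y_ib^i$, where $b^i\in\Gamma(B')$ is the functional $(v,a)\mapsto\xi^i(a)$.

At $s\in S$, the $2n$ elements $b^i$ and $\rho^*dy_i$ lie in $B'_s$. They are independent functionals on the $2n$-dimensional space $\tilde A_s$, so they form a basis of $B'_s$. By (8), $N_s$ kills $B'_s$ and maps $\tilde A_s$ isomorphically onto $B'_s$.

Lemma 1 now gives a Dirac structure $R$ with $R_s=(1+N_s)\tilde A_s$. It is transverse to $\tilde A$ along $S$, and hence near $S$. ∎

### Proof of Theorems B(1) and A(2)

Apply Proposition 2 to $F=p^!E$. Along the zero section, $T(A^*)=TS\oplus A^*$ canonically. So (6) gives a decomposition
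$$p^!E|_S=E\oplus A^*\oplus A,$$
independent of the linear trivialization. In it $p^!A=A\oplus A^*\oplus0$ and $I=0\oplus0\oplus A$. We may therefore choose $B'|_S=B\oplus0\oplus A$.

Then $b^i=(j\xi^i,0,0)$ along $S$, and (8) reads $N_s(a,w,0)=(-jw,0,a)$. Thus
$$R_s=\{(a-jw,\ w,\ a):\ a\in A_s,\ w\in A_s^*\}.\tag{9}$$
The elements $a-jw$ exhaust $E_s$, so the projection $\hat R\to p^*E$ is onto along $S$. Choose a neighbourhood $U$ of $S$ on which it is onto and $R$ is transverse to $p^!A$.

For a fibre metric and a small enough positive function $\varepsilon$ on $S$, the map
$$\psi(\xi)=\xi\big/\sqrt{1+|\xi|^2/\varepsilon^2}\tag{10}$$
is an open embedding $A^*\to U$ with $p\psi=p$. Its differential is the identity along $S$. Transporting $R$ by $\psi$, we may assume that both properties hold on all of $Q=A^*$, with (9) unchanged. This proves B(1).

Since $\hat R$ is Lagrangian and projects onto $p^*E$, it meets $0\oplus p^*E$ trivially. We can therefore define a subbundle $D\subset\mathbb TQ$ and a surjection $r:D\to p^*E$ by
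$$r(v,\beta)=e\iff((v,-\beta),e)\in\hat R.\tag{11}$$
The map $(v,\beta)\mapsto(v,-\beta)$ is a Courant isomorphism $\overline{\mathbb TQ}\to\mathbb TQ$. So this is an exact cover with $\phi=0$.

If $(v,0)\in L=r^{-1}(A)$, then $[(v,0),a]\in R\cap p^!A=0$ for some $a\in A$, and so $v=0$. Thus $L\cap TQ=0$, and $L$ is the graph of a Poisson structure. Strong Dirac maps into $Q$ are therefore Poisson maps, and A(1) gives the stated correspondence.

It remains to prove (3). Let $\alpha\in T_x^*X$, and take $a=0$ and $w=\rho_X^*\alpha$ in (9). This gives $(v,0)\in D$ with $r(v,0)=-j\rho_X^*\alpha$, where $v$ has vertical component $\rho_X^*\alpha$. By (2), the Poisson bivector at $(x,0)$ sends $\pi^*\alpha$ to $(\Pi_X^\sharp\alpha,v)$. Pairing with $\pi^*dg$ and $d\ell_a$ gives (3). ∎

## 5. Proof of Theorem B(2)

Let $Q=A^*$. For $(X,J,K)\in\mathcal M(E,A)$, define a family of subspaces of $\mathbb T\tilde X\times p^!E$ along the graph of $\tilde J$:
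$$\tilde K=\Big\{\Big(\big((u,v),\pi^*\alpha+\tilde J^*\beta\big),\ [(v,-\beta),e]\Big):\ ((u,\alpha),e)\in K,\ \ (v,\beta)\in\mathbb TQ,\ \ dp(v)=\rho(e)\Big\}.$$
In a local linear trivialization $Q=S\times V$, formulas (5) and (6) give
$$\tilde K=K\times\Delta,\qquad\Delta=\{((w,-\nu),(w,\nu))\}\subset\mathbb TV\times\mathbb TV.$$
Here $\Delta$ is the Dirac structure over $\mathrm{id}_V$ given by the identity Courant morphism. So $\tilde K$ is a Hamiltonian structure for $(p^!E,p^!A)$. The sections $\xi^v$ act by translations, so it is vertically complete.

*The functor is fully faithful.* A morphism $\tilde X\to\tilde X'$ lies over $Q$ and commutes with translations. It is therefore $f\times\mathrm{id}$ for a unique $f:X\to X'$ over $S$. Since $(f\times\mathrm{id})_!(K\times\Delta)=f_!K\times\Delta$, such a map is a morphism if and only if $f$ is.

*Every vertically complete space occurs.* Let $(Y,\Psi,K')$ be a vertically complete Hamiltonian space for $(p^!E,p^!A)$. The complete vector fields $\rho_Y(\xi^v)$ commute, depend $C^\infty(S)$-linearly on $\xi$, and are $\Psi$-related to $\xi^v$. In particular $\Psi$ is transverse to the zero section. Put $X=\Psi^{-1}(S)$ and $J=\Psi|_X$.

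The time-one flows define a map $X\times_SQ\to Y$. It is a diffeomorphism over $Q$, whose inverse is obtained by flowing $y$ along $-\Psi(y)$. So we may assume that $Y=\tilde X$ and that the $\xi^v$ act by translations.

Work again in a trivialization, so that $Y=X\times V$. Then $K'$ contains $0\oplus\Delta$: the elements with $\nu=0$ come from the action, and those with $w=0$ come from (5). Since $K'$ is Lagrangian,
$$K'_{(x,y)}=K_x^y\oplus\Delta_y$$
for a smooth family of Lagrangian subspaces $K_x^y\subset\mathbb T_xX\oplus E_{J(x)}$.

Let $k(x,y)\in K^y_x$ be a local section. Extend it to $X\times S\times V\times V$, with values in $\mathbb TX\times E$ and independent of the last variable. The bracket of the section $(\partial_{y_i},\partial_{y_i})$ of $\Delta$ with $k$ is $\partial k/\partial y_i$. As $K'$ is Dirac, $\partial k/\partial y_i\in K_x^y$. Since $V$ is connected, $K_x^y$ is independent of $y$.

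Thus $K'=K\times\Delta$, and $K$ is Dirac and satisfies (H) because $K'$ does. The assignment $K\mapsto\tilde K$ is injective and independent of trivializations, so these local structures glue.

We have shown that $\mathcal M(E,A)$ is equivalent to the full subcategory of vertically complete objects of $\mathcal M(p^!E,p^!A)$. By (F1), applied to the Dirac complement $R$, this is the category of vertically complete Poisson actions of $(p^!A,R)$. The Poisson structure on $\tilde X$ has graph $\tilde K\circ R$, which equals $\mathcal L_K$ by (7) and (11). ∎

## 6. Groupoids

### 6.1 Definitions and twists

Let $G\rightrightarrows S$ be a Lie groupoid with source $\mathsf s$, target $\mathsf t$ and Lie algebroid $A$. For $c\in\Gamma(\wedge^kA)$, let $\overrightarrow c$ and $\overleftarrow c$ be its right- and left-invariant extensions. Put $\partial c=\overrightarrow c-\overleftarrow c$.

A *quasi-Poisson structure* [ILX] is a multiplicative bivector field $\Pi$ together with $\chi\in\Gamma(\wedge^3A)$ such that
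$$\tfrac12[\Pi,\Pi]=\partial\chi,\qquad\delta\chi=0,\qquad\text{where }\ \overrightarrow{\delta c}=[\Pi,\overrightarrow c].$$
One has $\partial\delta c=[\Pi,\partial c]$. The *twist* by $T\in\Gamma(\wedge^2A)$ is the quasi-Poisson structure
$$\Pi_T=\Pi+\partial T,\qquad\chi_T=\chi+\delta T+\tfrac12[T,T].$$
We use two more published facts.

**(F4)** [ILX, R]. The triple $(A,\delta,\chi)$ is a Lie quasi-bialgebroid. Its double is a Manin pair $(A\oplus A^*,A)$, in which Dirac complements of $A$ correspond to solutions $T$ of $\chi_T=0$.

**(F5)** [BCLX, Propositions 2.4 and 2.5]. Let $p:Q\to S$ be a surjective submersion, $\tilde G=Q\times_SG\times_SQ$ and $\tilde A=p^!A$. In the two-term complex $\partial:\Gamma(\wedge\tilde A)\to\mathfrak X_{\rm mult}(\tilde G)$, consider the subcomplex of projectable elements. Its projection to the corresponding complex for $G$ is surjective, preserves brackets and the operators $\delta$, and is a homotopy equivalence. Consequently $\partial$ is bijective between the elements that project to zero.

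Fact (F5) gives a quasi-Poisson structure $(\tilde\Pi,\tilde\chi)$ on $\tilde G$ projecting to $(\Pi,\chi)$. Indeed, choose any multiplicative $\tilde\Pi$ over $\Pi$. There is a unique $\tilde\chi$ over $\chi$ with $\partial\tilde\chi=\frac12[\tilde\Pi,\tilde\Pi]$. The element $\tilde\delta\tilde\chi$ projects to zero and is killed by $\partial$, so it vanishes. By the definition in [BCLX], every twist of $(\tilde G,\tilde\Pi,\tilde\chi)$ is Morita equivalent to $(G,\Pi,\chi)$.

Let $X$ be a left $G$-space, and write $c_X=\rho_X(c)$. The cotangent groupoid $T^*G\rightrightarrows A^*$ acts on $T^*X$ along $\rho_X^*$ by
$$(\gamma\cdot\alpha)(v\cdot u)=\gamma(v)+\alpha(u).$$
Bold letters will denote $k$-tuples of covectors at one point. A multiplicative $k$-vector field $P$ is additive on products of such tuples [ILX, Proposition 2.7], so it vanishes on units.

Call a $k$-vector field $W$ on $X$ *$P$-compatible* if
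$$W(\boldsymbol\gamma\cdot\boldsymbol\alpha)=P(\boldsymbol\gamma)+W(\boldsymbol\alpha).\tag{12}$$
Equivalently, the graph of the action is coisotropic for $P\oplus W\oplus(-1)^{k+1}W$.

A *Hamiltonian $G$-space* [ILX] is a $G$-space with a $\Pi$-compatible bivector field satisfying $\frac12[\Pi_X,\Pi_X]=\chi_X$. Morphisms are equivariant maps relating the bivector fields. For $\chi=0$, these spaces are the Poisson actions of a Poisson groupoid.

Coisotropy is preserved by Schouten brackets [ILX, Proposition 2.5]. We use three consequences of this and the definitions.

* **(a)** If $W$ and $W'$ are compatible with $P$ and $P'$, then $[W,W']$ is compatible with $[P,P']$.
* **(b)** The field $c_X$ is $\partial c$-compatible. Indeed $c_X(\boldsymbol\gamma\cdot\boldsymbol\alpha)=\overrightarrow c(\boldsymbol\gamma)$ and $c_X(\boldsymbol\alpha)=\overleftarrow c(\boldsymbol\gamma)$.
* **(c)** If $\Pi_X$ is $\Pi$-compatible, then $[\Pi_X,c_X]=(\delta c)_X$. Indeed, the first identity in (b) says that the graph is coisotropic for $\overrightarrow c\oplus0\oplus(-1)^{k+1}c_X$. Bracketing with $\Pi\oplus\Pi_X\oplus(-\Pi_X)$ gives $[\Pi_X,c_X](\boldsymbol\gamma\cdot\boldsymbol\alpha)=\overrightarrow{\delta c}(\boldsymbol\gamma)=(\delta c)_X(\boldsymbol\gamma\cdot\boldsymbol\alpha)$.

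By (b) and (c), the map $\Pi_X\mapsto\Pi_X+T_X$ is an isomorphism between the Hamiltonian categories of $(G,\Pi,\chi)$ and $(G,\Pi_T,\chi_T)$.

### 6.2 Morita invariance of Hamiltonian spaces

A result of the following kind is announced in the introduction of [BCLX], and a related one in [Y]. We give a direct proof.

**Proposition 3.** *If $(\tilde\Pi,\tilde\chi)$ projects to $(\Pi,\chi)$, the categories of Hamiltonian spaces of $\tilde G$ and $G$ are equivalent.*

*Proof.* The functor $X\mapsto\tilde X$, with action $(q',g,q)\cdot(x,q)=(gx,q')$, is the usual equivalence between $G$-spaces and $\tilde G$-spaces.

*Claim.* Let $\tilde P$ be a multiplicative $k$-vector field projecting to $P$. Every $\tilde P$-compatible field on $\tilde X$ is projectable, and projection is a bijection onto the $P$-compatible fields on $X$.

Call a covector on $\tilde X$ or $\tilde G$ *horizontal* if it is pulled back from $X$ or $G$. The action of horizontal covectors is the pullback of the action of $T^*G$ on $T^*X$.

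Let $\mathcal V=\ker dp\subset\tilde A$. A covector $\alpha$ on $\tilde X$ is horizontal if and only if $\rho_{\tilde X}^*\alpha$ annihilates $\mathcal V$. A covector $\gamma$ on $\tilde G$ is horizontal if and only if it annihilates $\overrightarrow{\mathcal V}+\overleftarrow{\mathcal V}$, that is, its source and target annihilate $\mathcal V$. Hence:
$$\text{if }\alpha\text{ and }\gamma\cdot\alpha\text{ are horizontal, so is }\gamma.\tag{13}$$

Fix a complement of $\mathcal V$ in $TQ$. For $\alpha\in T^*_{(x,q)}\tilde X$, let $\mu\in T_q^*Q$ vanish on this complement and equal $-\rho_{\tilde X}^*\alpha$ on $\mathcal V$. Put
$$\kappa(\alpha)=1_{\rho_{\tilde X}^*\alpha}+\mathsf t^*\mu\in T^*_{1_q}\tilde G,\qquad h(\alpha)=\kappa(\alpha)\cdot\alpha=\alpha+\tilde J^*\mu.$$
Both are smooth and linear in $\alpha$, and $h(\alpha)$ is horizontal. If $\alpha$ is horizontal, then $\kappa(\alpha)$ is a unit.

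Let $\tilde W$ be $\tilde P$-compatible. Apply (12) at an arrow $(q',1,q)$ to pullbacks of units of $T^*G$. This shows that the value of $\tilde W$ on covectors pulled back from $T^*_xX$ is independent of $q$. So $\tilde W$ projects to a field $W$, which is $P$-compatible by (12) for horizontal tuples. Equation (12) also gives
$$\tilde W(\boldsymbol\alpha)=W(h(\boldsymbol\alpha))-\tilde P(\kappa(\boldsymbol\alpha)),\tag{14}$$
so $W$ determines $\tilde W$.

Conversely, let $W$ be $P$-compatible. Formula (14) defines a $k$-vector field $\tilde W$ projecting to $W$. Let $\boldsymbol\beta=\boldsymbol\gamma\cdot\boldsymbol\alpha$. The tuple $\kappa(\boldsymbol\beta)\,\boldsymbol\gamma\,\kappa(\boldsymbol\alpha)^{-1}$ carries $h(\boldsymbol\alpha)$ to $h(\boldsymbol\beta)$, so it is horizontal by (13). Therefore
$$W(h(\boldsymbol\beta))-W(h(\boldsymbol\alpha))=\tilde P(\kappa(\boldsymbol\beta))+\tilde P(\boldsymbol\gamma)-\tilde P(\kappa(\boldsymbol\alpha)).$$
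This is (12) for $\tilde W$, and the claim follows.

For $k=2$, the claim matches compatible bivector fields $\Pi_{\tilde X}$ and $\Pi_X$. By (a) and (b), both $\frac12[\Pi_{\tilde X},\Pi_{\tilde X}]$ and $\tilde\chi_{\tilde X}$ are compatible with $\partial\tilde\chi$. They project to $\frac12[\Pi_X,\Pi_X]$ and $\chi_X$. By the claim for $k=3$, the first two agree if and only if the last two do.

Finally, let $f:X\to X'$ be equivariant. If $f\times\mathrm{id}$ relates the lifted bivector fields, then $f$ relates their projections. The converse follows from (14), because $\kappa(\alpha)$ depends only on $\rho_{\tilde X}^*\alpha$. ∎

### 6.3 Proof of Theorem C

Take $Q=A^*$ and lift $(\Pi,\chi)$ to $(\tilde\Pi,\tilde\chi)$ on $\tilde G$. The double of $(\tilde A,\tilde\delta,\tilde\chi)$ is a Manin pair over $A^*$ whose Dirac structure is the Lie algebroid $p^!A$.

By Proposition 2 and (F4), there are a neighbourhood $U$ of the zero section and a section $T\in\Gamma(\wedge^2\tilde A|_U)$ with $\tilde\chi_T=0$. Shrink $U$ to the image of an embedding (10). Then
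$$\tilde G|_U=U\times_SG\times_SU\ \cong\ A^*\times_SG\times_SA^*,$$
and the restriction of $(\tilde\Pi,\tilde\chi)$ still projects to $(\Pi,\chi)$.

Its twist $(\tilde\Pi_T,0)$ is a Poisson groupoid structure Morita equivalent to $(G,\Pi,\chi)$. Proposition 3 and invariance under twists give the equivalence of categories. ∎

## 7. Proof of Theorem D

**(1)** Since $D/D^\perp\cong p^*E$ has rank $2\operatorname{rk}A$, we have $\operatorname{rk}D^\perp=\dim Q-\operatorname{rk}A$. If $\gamma\in T_s^*S$ annihilates $\rho(E_s)$, then $(0,p^*\gamma)\in D^\perp$, because $dp(v)=\rho(r(v,\beta))$ on $D$. Hence $\operatorname{rk}D^\perp\ge\dim S-\operatorname{rk}\rho_s$.

**(2)** Let $R\subset\mathfrak d\times\mathbb TQ$ be a Dirac complement of $\mathfrak g\times TQ$, and fix $q\in Q$. By linear reduction,
$$\mathfrak l=\{e\in\mathfrak d:\ (e,0,\nu)\in R_q\text{ for some }\nu\}$$
is Lagrangian. The bracket of two sections $(e_i,w_i,\nu_i)$ has first two components
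$$[e_1,e_2]+w_1(e_2)-w_2(e_1)\qquad\text{and}\qquad[w_1,w_2].$$
If $w_1$ and $w_2$ vanish at $q$, these equal $[e_1,e_2]$ and $0$ there. So $\mathfrak l$ is a subalgebra.

The space $\{(e,0,\nu)\in R_q:e\in\mathfrak g\}$ maps onto $\mathfrak l\cap\mathfrak g$. By transversality it injects into $T_q^*Q$. Thus $\dim(\mathfrak l\cap\mathfrak g)\le\dim Q$.

Conversely, let $\mathfrak l$ be a Lagrangian subalgebra and $a_1,\dots,a_k$ a basis of $\mathfrak l\cap\mathfrak g$. In a Lagrangian complement of $\mathfrak g$, choose $b^1,\dots,b^k$ with $\langle b^i,a_m\rangle=\delta^i_m$. Apply Lemma 1 in $\mathfrak d\times\mathbb T\mathbb R^k$ to $\Lambda=\mathfrak l\times T\mathbb R^k$ and $\sigma=\sum y_ib^i$. By (8), $N_0^2=0$. We obtain a Dirac structure near $0$ with
$$R_0=\Big\{\Big(l-\sum_iw_ib^i,\ \ w,\ \ \sum_i\langle b^i,l\rangle dy_i\Big):\ l\in\mathfrak l,\ w\in\mathbb R^k\Big\}.$$
Suppose such an element lies in $\mathfrak g\times T_0\mathbb R^k$. Pairing its first component with the $a_i$ gives $w=0$. Then $l\in\mathfrak l\cap\mathfrak g$ and all $\langle b^i,l\rangle$ vanish, so $l=0$. Hence $R$ is a Dirac complement near $0\in\mathbb R^k$.

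**(3)** Let $\mathfrak g=\mathbb R^n$ and $\chi\in\wedge^3\mathfrak g$. Give $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ the standard pairing. Make $\mathfrak g$ central and put $[\xi,\eta]=\chi(\xi,\eta,\cdot)$ for $\xi,\eta\in\mathfrak g^*$. Then $(\mathfrak d,\mathfrak g)$ is a Manin pair.

A Lagrangian subalgebra $\mathfrak l$ projects onto a subspace $W\subset\mathfrak g^*$ of dimension $m=n-\dim(\mathfrak l\cap\mathfrak g)$, and $\chi|_W=0$. For fixed $m$, the pairs $(W,\chi)$ with $\chi|_W=0$ form a manifold of dimension
$$m(n-m)+\binom n3-\binom m3.$$
For $m\ge1$, this is less than $\binom n3$ exactly when $(m+1)(m+2)>6n$. In particular it is less when $m\ge\sqrt{6n}$.

By Sard's theorem, some $\chi$ vanishes on no subspace of dimension at least $\sqrt{6n}$. For this $\chi$, every Lagrangian subalgebra satisfies $\dim(\mathfrak l\cap\mathfrak g)>n-\sqrt{6n}$. ∎
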